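\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}\renewcommand{\S}{\mathbb{S}}
\newcommand{\W}{\mathbb{W}}\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Step}[2]{\medskip\noindent\emph{Step #1 (#2).}}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Defects in nematic shells with arbitrary Frank constants]
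{Dimensional reduction and defects for nematic shells with arbitrary Frank constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thin-shell limit of the full Oseen-Frank energy in the presence of
topological defects. The four elastic constants are subject only to Ericksen's
inequalities, the surface is any compact oriented one, and the planar anchoring may
have any strength that confines the director to the tangent plane in the limit.
Minimizers develop the least number of unit defects allowed by topology, and we
expand the minimal energy up to $o(1)$. The limit is governed by an anisotropic
Renormalized Energy with explicit effective splay and twist constants. These depend
on the saddle-splay constant and, for splay, on the anchoring, so that the limit
differs in general from the surface energy of Napoli and Vergori. For weak
anchoring, the three-dimensional minimizers have no singular points.

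\smallskip\noindent
{\bf Keywords:} $\Gamma$-convergence; Nematic shells; Frank constants; Defects;
Renormalized Energy.

\noindent{\bf MSC:} 49J45 (76A15; 35Q56).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma\subset\R^3$ be a smooth, compact, connected surface, with or without
boundary, oriented by a unit normal $\nu$. For small $h>0$, let
$\Sigma_h:=\{p+t\nu(p)\colon p\in\Sigma,\ |t|<h/2\}$ and let $S_h$ be the union of
the two faces $t=\pm h/2$. We study the energy
\begin{equation}\label{F}
 F_\eps(U):=\frac1h\int_{\Sigma_h}\sigma(U,\nabla U)\,dx
 +\frac{\lambda}{2h}\int_{S_h}(U,\nu)^2\,dS ,
\end{equation}
where $\sigma$ is Frank's density,
\[
 2\sigma=k_1(\dv U)^2+k_2(U,\curl U)^2+k_3|U\times\curl U|^2
 +(k_2+k_4)\big(\tr(\nabla U)^2-(\dv U)^2\big).
\]
Of the constants we require only the strict Ericksen inequalities
\begin{equation}\label{Ericksen}
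 k_3>0,\qquad k_2>|k_4|,\qquad 2k_1>k_2+k_4 .
\end{equation}
The anchoring strength $\lambda$ lies in $(0,\infty]$, and $\lambda=\infty$ stands
for the constraint $(U,\nu)=0$ on $S_h$. The admissible class $\mathcal{A}_g$
consists of the maps $U\in H^1(\Sigma_h;\S^2)$ with $U(p+t\nu(p))=g(p)$ for
$p\in\partial\Sigma$. Here $g\in H^{1/2}(\partial\Sigma)$ is a given unit field
tangent to $\Sigma$. We let $d$ be the total index of the tangent extensions of $g$.
Thus $d=\chi(\Sigma)$ if $\Sigma$ is closed, and $d=\deg g$ if $\Sigma$ is planar.

We describe the pair $(h,\lambda)$ by the two numbers
\[
 \eps:=\sqrt{h^2+h/\lambda},\qquad \beta:=\lambda h ,
\]
and we consider any sequence of parameters such that
\begin{equation}\label{regime}
 \eps\to0,\qquad \beta\to\beta_0\in[0,\infty].
\end{equation}
The first condition says that $h\to0$ and $\lambda/h\to\infty$. The second can
always be achieved along a subsequence. Heuristically, \eqref{regime} makes the
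director tangent and nearly constant across the shell. If $d\ne0$, this cannot
happen everywhere, and defects with cores of size $\eps$ must appear.

Canevari and Segatti \cite{CS} proved that this picture is correct for a flat slab
in the one-constant approximation ($k_1=k_2=k_3$, $k_4=0$), when $\beta\le1/2$.
Averaging across the thickness bounds the energy from below by the Ginzburg-Landau
functional, and they recover the Renormalized Energy of \cite{BBH}. They ask what
happens on curved shells, and for stronger anchoring. For unequal constants the
averaging argument is no longer sharp, and even the planar theory is incomplete.
Positive degrees were treated in \cite{CKP}. For negative degrees, the results we
know of give the leading order of the energy \cite{GMiS,V}.

The aim of this paper is to answer both questions of \cite{CS}, for all Frank
constants. Define the \emph{effective constants}
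\begin{equation}\label{K}
 K_1=K_1(\beta):=k_1-\frac{(k_1-k_2-k_4)^2}{k_1+\beta/2},\qquad
 K_2:=k_2-\frac{k_4^2}{k_2}.
\end{equation}
By \eqref{Ericksen}, $K_2>0$ and $0<K_1(0)\le K_1\le k_1$. For a unit tangent
field $u$, let $u^\perp:=\nu\times u$, let $\dv u$ and $\curl u$ be the intrinsic
divergence and curl, and set
\begin{align*}
 w_\beta(u)&:=\tfrac12K_1(\dv u)^2+\tfrac12k_3(\curl u)^2,\\
 \sigma_\beta(u)&:=w_\beta(u)+\tfrac12K_2(\mathfrak{B}u,u^\perp)^2
 +\tfrac12k_3(\mathfrak{B}u,u)^2 ,
\end{align*}
where $\mathfrak{B}$ is the shape operator. With
$\fa(\psi):=K_1\cos^2\psi+k_3\sin^2\psi$, the logarithmic costs of defects of index
$\pm1$ are
\begin{equation}\label{kappa}
 \kappa_+(\beta):=\pi\min(K_1,k_3),\qquad
 \kappa_-(\beta):=\max_{c\ge0}\Big\{2\int_0^{2\pi}\!\big(\sqrt{\fa(\fa+c)}-\fa\big)d\psi-\pi c\Big\}.
\end{equation}
Let $\cV$ be the set of unit tangent fields
$u\in H^1_{\rm loc}(\Sigma\setminus\{a_1,\dots,a_N\})$ with $u=g$ on
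$\partial\Sigma$, where $N\geq 0$, the $a_i$ are distinct interior points, and $u$
has index $s_i=\pm1$ at $a_i$. The \emph{Renormalized Energy} of $u\in\cV$ is
\begin{equation}\label{W}
 \W(u):=\lim_{r\to0}\Big(\int_{\Sigma\setminus\bigcup_iB_r(a_i)}\sigma_{\beta_0}(u)\,dA
 -\sum_i\kappa_{s_i}(\beta_0)\,|\log r|\Big)\in(-\infty,\infty].
\end{equation}

\begin{theorem}\label{th:main}
Assume \eqref{Ericksen} and \eqref{regime}. Let $U^*_\eps$ minimize $F_\eps$ in
$\mathcal{A}_g$, and let $s=\pm1$ be such that $d=s|d|$. There are numbers
$\Gamma_\pm=\Gamma_\pm(\eps)$, independent of $\Sigma$ and $g$, such that:
\begin{enumerate}[label=(\roman*)]
\item along a subsequence, $U_\eps^*(p+ht\nu(p))\to u^*(p)$ in
 $L^q(\Sigma\times(-\frac12,\frac12))$ for all $q<\infty$, where $u^*\in\cV$ has
 exactly $|d|$ defects, all of index $s$;
\item $u^*$ minimizes $\W$ among the fields of $\cV$ with $|d|$ defects, at
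 arbitrary positions, and along the whole sequence
 \[
  \min_{\mathcal{A}_g}F_\eps=|d|\,\Gamma_s+\W(u^*)+o(1);
 \]
\item $\Gamma_\pm-\kappa_\pm(\beta)|\log\eps|$ is bounded, and it converges if
 $\beta$ is constant;
\item if $\beta_0=0$ then, for small $\eps$, $U_\eps^*$ has no singular points over
 any given compact subset of $\Sigma\setminus\partial\Sigma$: it is analytic inside
 the shell and H\"older continuous up to the faces.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) follow from a $\Gamma$-convergence result,
Theorem~\ref{th:Gamma}, which allows defects of both signs and identifies a single
$\Gamma$-limit along the whole sequence.

\begin{remark}[On the surface energy]
Napoli and Vergori \cite{NV} derived a surface energy for nematic shells by taking
the director constant across the thickness. It has the form of $\sigma_\beta$, with
$k_1,k_2$ in place of $K_1,K_2$, and contains no saddle-splay. By \eqref{K}, these
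constants are the correct ones if and only if $k_4=0$ and either $\beta_0=\infty$ or
$k_1=k_2$. In the one-constant case $k_1=k_2=k_3=1$, $k_4=0$, we get
$2\sigma_\beta=|Du|^2+|\mathfrak{B}u|^2$ and $\kappa_\pm=\pi$ for every $\beta$.
This is the extrinsic energy of \cite{IJ}, as expected in \cite{CS}.
\end{remark}

\begin{remark}[On the role of the anchoring]
By Lemma~\ref{lem:W}, a defect of index $+1$ is asymptotically radial if
$K_1(\beta_0)<k_3$ and circular if $K_1(\beta_0)>k_3$. Hence, when
$K_1(0)<k_3<k_1$, increasing the anchoring changes the defects from one type to the
other. Statement (iv) fails for $\lambda=\infty$ and $\chi(\Sigma)\neq0$ on a closed
shell, since the trace on each face is then a unit tangent field.
\end{remark}

The proof uses several known ideas. Minimization over the transverse derivative is
classical in dimension reduction. It was applied to Landau-de Gennes shells with
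bounded energy in \cite{GMoS}, and the underlying cancellation of splay goes back
to \cite{PA}. The planar calibration behind $\kappa_-$ is due to Venkatraman
\cite{V}. We also use growing balls \cite{J,S}, and a comparison with a core
problem as in \cite{AP,CS}.

The main new point is a lower bound which is exact up to a constant
(Theorem~\ref{th:comp}). The calibration loses a constant whenever two balls merge,
and there may be $|\log\eps|$ mergers. We therefore grow balls twice. A crude bound,
with a large surplus, first reduces the number of charged balls to $O(1)$. The
calibration is applied only afterwards, and the surplus pays for the neutral balls.
We never need to know the structure of the core, which we do not determine.

\subsection{Notation}
$C$ and $c$ denote positive constants independent of $\eps$. We write $D$ for the
covariant derivative, $B_r(a)$ for geodesic discs, $B_r$ for planar discs,
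$I:=(-h/2,h/2)$ and $\kappa_s^0:=\kappa_s(\beta_0)$. For $G\subset\Sigma$, we let
$F_\eps(U;G)$ be the energy of the part of the shell over $G$. We define
$f\geq1$, on $\Sigma$, and the averaged field $v$ by
\[
 \int_Gf\,dA=F_\eps(U;G)+|G|,\qquad
 v(p):=\fint_I\big(U-(U,\nu)\nu\big)(p+t\nu(p))\,dt .
\]
For a flat slab we write $F^\flat_\eps$ and $f^\flat$. Near a point $a$ we use normal
coordinates $x$, with polar coordinates $(r,\theta)$, and we identify fields with
their components in a smooth frame $(\hat e_1,\hat e_2,\nu)$ that agrees with the
coordinate frame at $a$ and depends continuously on $a$.

\section{Nematic shells: the Oseen-Frank energy}\label{sec:model}

Let $(y,m,\nu)$ be an orthonormal frame. For a matrix $A$ with $A^Ty=0$, write
$A_{ab}:=(a,Ab)$. Then
\begin{align*}
 2\sigma(y,A)={}&k_1(A_{mm}+A_{\nu\nu})^2+k_2(A_{\nu m}-A_{m\nu})^2
 +k_3(A_{my}^2+A_{\nu y}^2)\\
 &-2(k_2+k_4)(A_{mm}A_{\nu\nu}-A_{m\nu}A_{\nu m}),
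\end{align*}
which is positive definite by \eqref{Ericksen}. We extend $\sigma$ to all matrices as
$\sigma(y,A-y\otimes A^Ty)+|A^Ty|^2$. This is a positive definite quadratic form,
smooth in $y$.

The entries $A_{m\nu}$ and $A_{\nu\nu}$ are transverse derivatives, and the limit
field does not determine them. The first is free. The second is penalized by the
anchoring since, for $\bar A:=\fint_I\nabla U\,dt$,
\begin{equation}\label{anch}
 \frac{\lambda}{2h}\sum_{t=\pm h/2}(U,\nu)^2\ge\frac{\beta}{4}\bar A_{\nu\nu}^2 .
\end{equation}
Completing squares gives
\begin{equation}\label{relax}
 \sigma(y,A)+\frac\beta4A_{\nu\nu}^2\ge
 \frac12\big(K_1A_{mm}^2+K_2A_{\nu m}^2+k_3A_{my}^2+k_3A_{\nu y}^2\big),
\end{equation}
with equality if $A^Ty=0$ and
\begin{equation}\label{corr}
 A_{m\nu}=-\frac{k_4}{k_2}A_{\nu m},\qquad
 A_{\nu\nu}=-\frac{k_1-k_2-k_4}{k_1+\beta/2}A_{mm}.
\end{equation}
For $\beta=\infty$, the term $\beta A_{\nu\nu}^2$ stands for the constraint
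$A_{\nu\nu}=0$. If $y=u$, $m=u^\perp$ and $A$ agrees with the surface gradient of $u$
on tangent vectors, then the right-hand side of \eqref{relax} is $\sigma_\beta(u)$.

Finally, $\sigma$ is frame indifferent, and the frame $(\hat e_1,\hat e_2,\nu)$ has
bounded derivatives. Hence the density of $U$ near $a$ and the flat density of its
component map satisfy
\begin{equation}\label{flat}
 \Big|f\,\frac{dA}{dx}-f^\flat\Big|\le C\big((|x|+h)f^\flat+(f^\flat)^{1/2}\big).
\end{equation}

\section{Preliminaries}

\subsection{Functional spaces and vorticity}
If $\partial\Sigma\neq\emptyset$, we enlarge $\Sigma$ by a collar to a surface
$\Sigma'$. We fix a unit tangent $H^1$ extension $\tilde g$ of $g$ to the collar,
smooth away from $\partial\Sigma$. It exists because $g$ is a smooth field rotated by
an angle of class $H^{1/2}$ \cite[Appendix]{BGP}. All configurations are extended by
$\tilde g(p)$, which adds a bounded amount of energy. If $\Sigma$ is closed,
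$\Sigma':=\Sigma$.

By the converse of the Poincar\'e-Hopf theorem, for any distinct interior points
$a_i$ and signs with $\sum s_i=d$ there is $u\in\cV$ with these defects, and it may
be prescribed near them. Take $u$ smooth and homogeneous near the defects, let $r$ be
the distance from them, and let $\zeta$ be a cut-off function around them. The
normalization of $ru+(h/2-|t|)\zeta\nu$ lies in $\mathcal{A}_g$ and is tangent to
the faces. Minimizers of $F_\eps$ therefore exist, by the direct method.

The \emph{vorticity} of a tangent field $v$ is, as in \cite{IJ},
\[
 \omega(v):=dj(v)+\mathcal{K}\,dA,\qquad j(v):=(Dv,v^\perp),
\]
where $\mathcal{K}$ is the Gauss curvature. For $v$ bounded and in $H^1$ we have
$|\omega(v)|\le C(|Dv|^2+1)$, and $\omega(v)=0$ a.e.\ where $|v|=1$. If $|v|=1$ on
the boundary of a disc, the integral of $\omega(v)$ over the disc is $2\pi$ times the
index. For $u\in\cV$ we let $\mu(u):=\sum s_i\delta_{a_i}$, and we write
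$U_\eps\to u$ if
\[
 v_\eps\to u\ \text{ in }L^2(\Sigma),\qquad
 \omega(v_\eps)\to2\pi\mu(u)\ \text{ in }W^{1,\infty}_0(\Sigma')' .
\]

\subsection{Homogeneous vortices}
Write a planar unit field locally as $n=e^{i\phi}$, and put $\psi:=\phi-\theta$. Then
$w_\beta(n)=q_\psi(\nabla\phi)$, where in polar components
\[
 2q_\psi(\xi):=K_1(\xi_\theta\cos\psi-\xi_r\sin\psi)^2
 +k_3(\xi_r\cos\psi+\xi_\theta\sin\psi)^2 .
\]
The next lemma is the calibration of \cite{V}, in the form that we need.

\begin{lemma}\label{lem:cal}
For $s=\pm1$ there are smooth $2\pi$-periodic functions $P_s,\Psi_s$ and a constant
$c_s$, depending continuously on $K_1$, such that
\begin{equation}\label{cal}
 w_\beta(n)=\frac{P_s(\psi)\partial_\theta\psi+c_s}{r^2}
 +\frac{\partial_r[\Psi_s(\psi)]}{r}+\cR_s ,
\end{equation}
with $\cR_s\ge0$ and $|\nabla\phi|^2\le C(\cR_s+r^{-2})$. The affine function
$\ell_s(l):=(l-1)\int_0^{2\pi}P_s+2\pi c_s$ satisfies $\ell_s(s)=\kappa_s(\beta)>0$
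and $\ell_s(0)<0$.
\end{lemma}
\begin{proof}
For $s=+1$, let $K:=\min(K_1,k_3)$ and take $P_+=K$, $c_+=K/2$, $\Psi_+=0$,
\[
 2\cR_+=K|\nabla\psi|^2+(K_1-K)(\dv n)^2+(k_3-K)(\curl n)^2 .
\]
Then $\ell_+(l)=\pi K(2l-1)$.

For $s=-1$, the function maximized in \eqref{kappa} is strictly concave and vanishes
at $0$ with positive slope. So $\kappa_->0$, and the maximizer $c>0$ is given by
\begin{equation}\label{period}
 \int_0^{2\pi}\sqrt{\fa/(\fa+c)}\,d\psi=\pi .
\end{equation}
Let $Q:=1-\sqrt{1+c/\fa}$, so that $\fa(2Q-Q^2)=-c$. We expand $q_\psi$ around
$Q(\psi)\hat e_\theta/r$ and use $\partial_\theta\phi=1+\partial_\theta\psi$. This gives
\eqref{cal} with
\[
 P_-=\fa Q,\quad c_-=-\frac c2,\quad \Psi_-'=(k_3-K_1)Q\sin\psi\cos\psi,\quad
 \cR_-=q_\psi\Big(\nabla\phi-\frac{Q(\psi)}{r}\hat e_\theta\Big).
\]
As $\Psi_-'$ is odd, $\Psi_-$ is periodic. Finally, $\ell_-(-1)=\kappa_-$ and
$\ell_-(0)=\int_0^{2\pi}(\sqrt{\fa(\fa+c)}-\fa-c/2)\,d\psi<0$.
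\end{proof}

On a circle of degree $l$, the numerator $P_s(\psi)\partial_\theta\psi+c_s$ has
$\theta$-integral $\ell_s(l)$. Put $\kappa(l):=\ell_{\sign l}(l)$ for $l\ne0$, and
$\kappa(0):=0$. Since $\ell_s$ is affine,
\begin{equation}\label{convex}
 \kappa(l)\ge|l|\,\kappa_{\sign l}(\beta)+c_0(|l|-1)\qquad\text{for }l\neq0,
\end{equation}
with $c_0>0$ independent of $\beta$.

Let $\cH_s(\beta)$ be the set of unit fields with $\cR_s\equiv0$, and write
$\cH_s^0:=\cH_s(\beta_0)$. These fields are $0$-homogeneous, of degree $s$, and have
energy $\kappa_s\log(\rho_2/\rho_1)$ on $B_{\rho_2}\setminus B_{\rho_1}$. Explicitly:
\begin{itemize}
\item $\cH_+$ is $\{\pm x/|x|\}$ if $K_1<k_3$, is $\{\pm x^\perp/|x|\}$ if
 $K_1>k_3$, and is the circle $\{e^{i\alpha}x/|x|\}$ if $K_1=k_3$;
\item $\cH_-$ is the circle of fields with $\psi=\psi_0(\theta-\alpha)$, where
 $\psi_0'=Q(\psi_0)-1$. They have degree $-1$ by \eqref{period}.
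\end{itemize}
The integral $\int_0^{2\pi}\Psi_s(\psi)\,d\theta$ has the same value for all fields
of $\cH_s$.

\subsection{Renormalized Energy}

\begin{lemma}\label{lem:W}
Let $u$ be a unit tangent field, locally $H^1$ in $\bar B_{r_1}(a)\setminus\{a\}$, of
index $s=\pm1$. Then
$\int_{B_{r_1}(a)\setminus B_r(a)}\sigma_{\beta_0}(u)\,dA-\kappa_s^0\log(r_1/r)$ has a
limit in $(-\infty,\infty]$ as $r\to0$. If the limit is finite, the distance of
$u(r\,\cdot)$ from $\cH_s^0$ in $H^1(B_2\setminus B_{1/2})$ tends to zero.
\end{lemma}
\begin{proof}
In coordinates, $\sigma_{\beta_0}(u)\,dA=(q_\psi(\nabla\phi)+\mathcal{E})\,dx$, with
\begin{equation}\label{err}
 |\mathcal{E}|\le C(|x||\nabla\phi|^2+|x|^{-1})\le C(|x|\cR_s+|x|^{-1}).
\end{equation}
By \eqref{cal}, the quantity in the statement equals
$b(r_1)-b(r)+\int_{B_{r_1}\setminus B_r}(\cR_s+\mathcal{E})$, where
$b(r):=\int_0^{2\pi}\Psi_s(\psi(r,\theta))\,d\theta$ is bounded. If $\cR_s$ is not
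integrable near $0$, the limit is $+\infty$. Otherwise $\mathcal{E}$ is integrable too,
and the remainder of $u(r\,\cdot)$ tends to zero in $L^1(B_2\setminus B_{1/2})$. By the
form of $\cR_s$, these rescalings are precompact in $H^1$, with limits in $\cH_s^0$.
Hence $b(r)$ converges.
\end{proof}

In particular, \eqref{W} is well defined, and the radii around different defects may
tend to zero independently.

\begin{lemma}\label{lem:turn}
Let $u\in\cV$ with $\W(u)<\infty$, and let $\delta>0$. There is $R_0>0$ with the
following property. For all $R_i<R_0$ and $H_i\in\cH^0_{s_i}$, there is a unit tangent
field $\tilde u\in H^1(G)$, where $G:=\Sigma\setminus\bigcup_i\bar B_{R_i}(a_i)$, which
equals $u$ outside $\bigcup_iB_\delta(a_i)$, equals $H_i$ or $-H_i$ on
$\partial B_{R_i}(a_i)$, and satisfies
\[
 \int_G\sigma_{\beta_0}(\tilde u)\,dA\le\W(u)+\sum_i\kappa^0_{s_i}|\log R_i|+\delta .
\]
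\end{lemma}
\begin{proof}
By Lemma~\ref{lem:W}, for small $r$ we have $u=e^{i\varphi}H_i'$ on
$B_{2r}(a_i)\setminus B_r(a_i)$, with $H_i'\in\cH^0_{s_i}$ and $\varphi(r\,\cdot)$
small in $H^1$. Cutting off $\varphi$, we reach $H_i'$ on $\partial B_r(a_i)$ at an
extra cost that vanishes as $r\to0$. If $\cH^0_{s_i}$ has two elements, we continue
with $H_i'=\pm H_i$. Otherwise we move along the circle $\cH_{s_i}^0$ from $H_i'$ to
$H_i$, with $\alpha$ affine in $\log|x|$. By \eqref{cal} and \eqref{err}, the energy on
$B_r\setminus B_{R_i}$ is at most
$\kappa^0_{s_i}\log(r/R_i)+C/\log(r/R_i)+Cr$. We choose $r$ first, then $R_0$.
\end{proof}

\section{The $\Gamma$-convergence result}

\subsection{A preliminary computation: reduction to the surface}

\begin{lemma}\label{lem:point}
Almost everywhere on $\Sigma'$,
\begin{gather}
 \sup_{t\in I}|U(p+t\nu)-v(p)|\le C\eps f^{1/2},\label{P0}\\
 |Dv|^2+\eps^{-2}(1-|v|)^2\le Cf,\label{P1}\\
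 w_\beta(v/|v|)\le f+C\eps f^{3/2}\quad\text{where }|v|\ge1/2 .\label{P2}
\end{gather}
\end{lemma}
\begin{proof}
The oscillation of $U$ along a normal segment is at most $Chf^{1/2}$, and
$|(U,\nu)|\le C(h/\lambda)^{1/2}f^{1/2}$ at its endpoints. This proves \eqref{P0}.
Differentiating the definition of $v$ then gives \eqref{P1}.

Let $n:=v/|v|$ and $m:=n^\perp$. By \eqref{P0}, $|U-n|\le C\eps f^{1/2}$. We replace
$\sigma(U,\cdot)$ by $\sigma(n,\cdot)$, and the volume and area factors $1+O(h)$ by
$1$. Jensen's inequality, \eqref{anch} and \eqref{relax} give
\[
 f+C\eps f^{3/2}\ge\sigma(n,\bar A)+\tfrac{\beta}{4}\bar A_{\nu\nu}^2
 \ge\tfrac12\big(K_1\bar A_{mm}^2+k_3\bar A_{mn}^2\big).
\]
Now $\bar A_{mm}=|v|\dv n+O(\eps f^{1/2})=\dv n+O(\eps f)$, and likewise
$\bar A_{mn}=\curl n+O(\eps f)$. Since $|Dn|\le Cf^{1/2}$, \eqref{P2} follows.
\end{proof}

\begin{lemma}\label{lem:free}
Let $G\subset\Sigma'$ be open.
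\begin{enumerate}[label=(\roman*)]
\item If $F_\eps(U_\eps;G)\le C$ and $v_\eps\to u$ in $L^2(G)$, then $u\in H^1(G)$,
 $|u|=1$ and $\liminf F_\eps(U_\eps;G)\ge\int_G\sigma_{\beta_0}(u)$.
\item If $u\in H^1(G)$ is a unit tangent field and $\delta>0$, there are maps $U_\eps$,
 equal to $u(p)$ outside a compact subset of $G$, with $v_\eps\to u$ in $H^1(G)$ and
 $\limsup F_\eps(U_\eps;G)\le\int_G\sigma_{\beta_0}(u)+\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Regard $U_\eps$ and $\nabla U_\eps$ as functions of $(p,t/h)$. By \eqref{P0},
$U_\eps\to u$ in $L^2$. Along a subsequence $\nabla U_\eps\rightharpoonup A$, where
$A$ agrees with the surface gradient of $u$ on tangent vectors. Lower semicontinuity,
Jensen's inequality and \eqref{anch} bound the limit of the energies from below by
$\int_G\sigma(u,\bar A)+\frac{\beta_0}4\bar A_{\nu\nu}^2$. Now apply \eqref{relax}.

(ii) Let $U_\eps$ be the normalization of $u+t(b_1u^\perp+b_2\nu)$, with
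$b_1,b_2\in C_c^\infty(G)$ and $b_2=0$ if $\beta_0=\infty$. Its energy converges to
$\int_G\sigma(u,A)+\frac{\beta_0}4b_2^2$, where $A_{m\nu}=b_1$ and $A_{\nu\nu}=b_2$.
Choose $b_1,b_2$ close in $L^2$ to the values \eqref{corr}.
\end{proof}

\subsection{Lower bound and compactness}

In this subsection we may assume that $v\in C^1$. Indeed, by \cite[Section~6.6.3]{EG}
there is a $C^1$ field $\tilde v$, as close as we like to $v$ in $H^1$, with
$\tilde v=v$ and $D\tilde v=Dv$ outside a set $E$ of arbitrarily small measure. We may
take $\tilde v=v$ near $\partial\Sigma'$. Add
$C(|D\tilde v|^2+\eps^{-2}(1+|\tilde v|^2))$ to $f$ on $E$. Then \eqref{P1} and
\eqref{P2} hold for the new pair, and $\int f$ changes by an arbitrarily small amount.

\begin{lemma}[Annuli]\label{lem:ann}
There are $C_0\ge1$ and $r_0>0$ such that the following holds. Let
$C_0\eps\le\rho_1<\rho_2\le r_0$, and let $Z\subset(\rho_1,\rho_2)$ have measure at most
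$2\rho_1$. Suppose that, for $r\in(\rho_1,\rho_2)\setminus Z$, the field $v$ has modulus
larger than $1/2$ and index $l$ on $\partial B_r(a)$. Let $f^*\ge f/2$, with $f^*=f$ at
those points of these circles where $|v|\ge3/4$. Then
\[
 \int_{B_{\rho_2}(a)\setminus B_{\rho_1}(a)}f^*\,dA\ge
 \kappa(l)\log\frac{\rho_2}{\rho_1}-C(1+|l|).
\]
\end{lemma}
\begin{proof}
Assume $l\neq0$ and let $s:=\sign l$. Let $\tilde\Psi$ be a bounded Lipschitz function
on $\mathbb{C}$ with $\tilde\Psi(z)=\Psi_s(\arg z)$ for $|z|\ge1/2$. Set
\[
 \Theta:=r^{-1}\partial_r\big[\tilde\Psi(e^{-i\theta}v)\big],\qquad
 T:=r^{-2}\big(P_s(\psi)\partial_\theta\psi+c_s\big),
\]
where $\psi=\arg(e^{-i\theta}v)$ and $T$ is defined only for $r\notin Z$. The integral
of $\Theta\,dx$ over the annulus is bounded, being a difference of two boundary terms.
By \eqref{P1}, $|\Theta|$ and $|T|$ are at most $C(r^{-1}f^{1/2}+r^{-2})$. Hence, for
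$r\in Z$,
\[
 f^*\,dA/dx\ge\Theta-Cr^{-2}.
\]
We claim that, for $r\notin Z$,
\begin{equation}\label{dich}
 f^*\,dA/dx\ge T+\Theta-C(\eps r^{-3}+r^{-1}).
\end{equation}
Fix $M_0$ so large that $f/4\ge|T|+|\Theta|$ wherever $f\ge M_0r^{-2}$. There
\eqref{dich} is clear. Where $f<M_0r^{-2}$, \eqref{P1} gives $|v|\ge3/4$ if $C_0$ is
large, so $f^*=f$. It also gives $|\nabla\phi|\le C/r$ for the phase of $v$. Then
\eqref{dich} follows from \eqref{P2}, \eqref{cal} and the fact that passing to
coordinates produces an error $O(1/r)$.

We now integrate. A circle with $r\notin Z$ contributes $\kappa(l)/r$ through $T$. The
error in \eqref{dich} has bounded integral, and $\int_Zdr/r\le2$.
\end{proof}

We recall the \emph{growth process} \cite{J,S} (see \cite[Theorem~4.2]{SS}, and
\cite{IJ} for surfaces). A finite family of small closed discs is dilated at the common
rate $\exp(\tau)$. Whenever two discs meet, they are replaced by one disc that contains
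both and whose radius is the sum of their radii. Thus the discs stay disjoint, and the
total radius is multiplied by $\exp(\tau)$.

For $\mu=\sum d_i\delta_{a_i}$ with distinct $a_i$ and nonzero integers $d_i$, we set
$\|\mu\|:=\sum|d_i|\kappa_{\sign d_i}(\beta)$.

\begin{theorem}\label{th:comp}
Let $U_\eps\in\mathcal{A}_g$ satisfy $F_\eps(U_\eps)\le\Lambda|\log\eps|$. Along a
subsequence, the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\omega(v_\eps)\to2\pi\mu$ in $W_0^{1,\infty}(\Sigma')'$, where
 $\mu=\sum d_i\delta_{a_i}$ with $a_i\in\Sigma$ and $\sum d_i=d$, and
 \[
  F_\eps(U_\eps)\ge\|\mu\|\,|\log\eps|-C .
 \]
\item Suppose also that $F_\eps(U_\eps)\le\|\mu\|\,|\log\eps|+C$. Then $U_\eps\to u$
 for some $u\in\cV$ with $\mu(u)=\mu$ and $\W(u)<\infty$. Moreover, there are $r_1>0$
 and points $a_i^\eps\to a_i$ such that, for $\eps\le r\le r_1/2$,
 \begin{gather}
  F_\eps\big(U_\eps;B_\eps(a_i^\eps)\big)
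  +F_\eps\big(U_\eps;B_{2r}(a_i^\eps)\setminus B_r(a_i^\eps)\big)\le C,\label{dyadic}\\
  F_\eps\Big(U_\eps;\Sigma'\setminus\bigcup\nolimits_iB_r(a_i^\eps)\Big)
  \le\|\mu\|\,|\log r|+C.\label{far}
 \end{gather}
\end{enumerate}
\end{theorem}
\begin{proof}
We drop the index $\eps$ from $v$ and $f$, and we write $d_B$ for the index of $v$ on
$\partial B$.

\Step{1}{Few charged discs}
Let $O:=\{|v|<3/4\}$. By \eqref{P1}, $|O|\le C\eps^2\int f$ and $|Dv|\le C\eps f$ on
$O$. By the coarea formula, some level set $\{|v|=t\}$ with $t\in(1/2,3/4)$ has length at
most $C\eps\int_Of$. Cover it with finitely many disjoint closed discs of total radius
$\rho_0$, where
\[
 \eps\le\rho_0\le C\eps\Big(1+\int_Of\Big).
\]
The complement of these discs is connected and has large area. Hence $|v|>t$ there.

Let the discs grow, and let $\mathcal{D}(\tau):=\sum_B|d_B|$ at time $\tau$. By
\eqref{P1}, a circle of radius $r\le r_0$ and index $l$ on which $|v|\ge1/2$ satisfies
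$\oint f\ge cl^2/r$. So at time $\tau$ the discs carry energy at least
$c\int_0^\tau\mathcal{D}$. Fix a large integer $N_0=N_0(\Lambda)$ and stop at the first
time $\tau_*$ when $\mathcal{D}\le N_0$. Let $\cB$ be the family at this time, and let
$\rho=\rho_0\exp(\tau_*)$ be its total radius. The energy bound gives
$cN_0\tau_*\le\Lambda|\log\eps|+C$. Hence $\rho\le\eps^{1/2}$, and in particular the
process stops before the radii reach $r_0$.

Let $\mathcal{N}$ be the union of $O$ and of the discs of $\cB$. For $N_0$ large,
\begin{equation}\label{surplus}
 \frac12\int_{\mathcal{N}}f\ge c\,\frac{\rho_0}{\eps}+cN_0\tau_*-C
 \ge(2\Lambda+2)\log\frac\rho\eps-C .
\end{equation}
We define $f^*:=f/2$ on $\mathcal{N}$ and $f^*:=f$ elsewhere.

\Step{2}{Vorticity}
Let $x_1,\dots,x_m$, with $m\le N_0$, be the centers of the discs of $\cB$ with nonzero
index, and let $l_j$ be these indices. Along a subsequence, $m$ and the $l_j$ are
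constant and the $x_j$ converge. Let $\mu$ be the limit of $\sum l_j\delta_{x_j}$.

The field $\hat v:=v/\max(|v|,1/2)$ satisfies
$\|j(\hat v)-j(v)\|_{L^1}\le C\eps|\log\eps|$, by \eqref{P1}. Its vorticity vanishes
outside the discs of $\cB$, has mass $O(|\log\eps|)$, and has integral $2\pi d_B$ on
each $B\in\cB$. Since $\rho|\log\eps|\to0$, we get $\omega(v_\eps)\to2\pi\mu$. The total
mass of $\mu$ is $d$, and its support lies in $\Sigma$ because $\omega(v_\eps)=0$ on
the collar.

\Step{3}{The sharp lower bound}
If $m=0$, (i) is proved. Otherwise, fix $r_1\le r_0$ smaller than a quarter of the
distance between any two distinct limits of the $x_j$. We call the $x_j$ with a given
limit a \emph{cluster}. Start a second growth process from the discs
$\bar B_{C_0\rho}(x_j)$, and stop it when the total radius is $r_1$, at time
$\tau_1=\log(1/\rho)+O(1)$. For a disc $B$ of this second family, $d_B$ now denotes
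the sum of the $l_j$ with $x_j\in B$. Each such disc meets only one cluster.

There are fewer than $m$ mergers, so the region swept consists of at most $m^2$ disjoint
annuli. On each of them we apply Lemma~\ref{lem:ann}, with $Z$ the set of radii of the
circles that meet a disc of $\cB$. We have $|Z|\le2\rho$. Every other circle has index
$d_B$, because the neutral discs of $\cB$ do not contribute. Therefore
\[
 \int f^*\ge\int_0^{\tau_1}\sum_B\kappa(d_B)\,d\tau-C .
\]
Call a time \emph{regular} if all $d_B\in\{0,\pm1\}$ and no cluster meets two discs with
indices of opposite signs. By \eqref{convex}, $\sum_B\kappa(d_B)\ge\|\mu\|$ at all
times, and $\sum_B\kappa(d_B)\ge\|\mu\|+c$ at irregular times. Since
$\rho\le\eps^{1/2}$, we first deduce that $\|\mu\|\le2\Lambda+1$. Adding
\eqref{surplus}, we then obtain
\begin{equation}\label{sharp}
 \int f\ge\|\mu\|\,|\log\eps|+\log\frac\rho\eps
 +c\,|\{\text{irregular times}\}|-C .
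\end{equation}
This proves (i).

\Step{4}{Localization at scale $\eps$}
Assume the upper bound in (ii). If $m=0$, the energy is bounded and the claim follows
from Lemma~\ref{lem:free}. Otherwise \eqref{sharp} shows that $\rho\le C\eps$ and that
the irregular times have bounded measure.

At time $\tau$, the disc that contains $x_j$ also contains
$B_{C_0\rho\exp(\tau)}(x_j)$. The diameters of the clusters tend to zero. So, during a
time interval of diverging length, each cluster lies in a single disc. Some of these
times are regular, hence $|d_i|=1$ for all $i$.

Now choose a regular time $\tau\le C$. At this time, exactly one disc near $a_i$ has
nonzero index, namely $s_i:=d_i$, and all other discs are neutral. Let $a_i^\eps$ be the
center of this disc. These discs and those of $\cB$ have total radius at most $C\eps$.
Hence Lemma~\ref{lem:ann}, applied with $f^*=f$, gives
\[
 \int_{B_{\rho_2}(a_i^\eps)\setminus B_{\rho_1}(a_i^\eps)}f
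 \ge\kappa_{s_i}(\beta)\log\frac{\rho_2}{\rho_1}-C
 \qquad\text{for }\eps\le\rho_1\le\rho_2\le r_1 .
\]
(For $\rho_1\le C\eps$ we enlarge the constant.) Subtracting these bounds from the upper
bound yields \eqref{dyadic} and \eqref{far}.

\Step{5}{The limit field}
By \eqref{far} and \eqref{P1}, a subsequence of $v_\eps$ converges to a unit field $u$,
in $L^2$ and weakly in $H^1_{\rm loc}(\Sigma'\setminus\{a_i\})$. Then
$j(v_\eps)\rightharpoonup j(u)$ away from the $a_i$, so $u$ has index $s_i$ at $a_i$ by
Step~2. By \eqref{far} and Lemma~\ref{lem:free}, the limit in Lemma~\ref{lem:W} is
finite at each $a_i$.

Suppose that $a_i\in\partial\Sigma$. The fields of $\cH_{s_i}^0$ have energy at least $c$
on each half of $B_2\setminus B_1$. By Lemma~\ref{lem:W}, $\tilde g$ would have energy at
least $c/2$ on every small dyadic annulus around $a_i$, contradicting $\tilde g\in H^1$.
Hence $u\in\cV$ and $\W(u)<\infty$.
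\end{proof}

\subsection{An interpolation lemma}

The next lemma plays the role of the interpolation lemma of \cite{CS}. Its
construction, by averaging as in \cite{SU}, respects anchoring of any strength.

\begin{lemma}\label{lem:interp}
For each $M\ge1$ there are $\delta_M,C_M>0$ such that the following holds for
$\delta<\delta_M$ and $\eps/\rho$ small, depending on $M$ and $\delta$. Let
$H\in\cH_s^0$, and let $U$ be a flat configuration whose trace on
$\partial B_\rho\times I$ is in $H^1$ and satisfies
\[
 \rho\oint_{\partial B_\rho}\big(f^\flat+(\delta\rho)^{-2}|v-H|^2\big)\le M .
\]
Then there is $Y\in H^1((B_{(1+\delta)\rho}\setminus B_\rho)\times I;\S^2)$, with inner
trace $U$ and outer trace $(H,0)$, such that $F_\eps^\flat(Y)\le C_M\delta$.
\end{lemma}
\begin{proof}
By scaling, $\rho=1$. Let $U^\tau(\theta,t):=\fint_{-1}^1U(\theta+\tau\xi,t)\,d\xi$, and
define $v^\tau$ similarly. With $\tau:=|x|-1$, define a map $X$ as follows.
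\begin{itemize}
\item For $0<\tau\le\eps$, $X:=U^\tau$.
\item For $\eps\le\tau\le2\eps$, $X$ interpolates linearly in $\tau$ from $U^\eps$ to
 $(v^\eps,0)$.
\item For $2\eps\le\tau\le\delta$, $X$ interpolates linearly in $\tau$ from
 $(v^\eps,0)$ to $(H,0)$.
\end{itemize}
By Jensen's inequality, the Dirichlet and anchoring energies of the first layer are at
most $CM\eps$. The same holds for the second layer, by \eqref{P0}. The third has energy
at most $CM\delta$, since $\|v^\eps-H\|_{L^2}\le CM^{1/2}\delta$. It is therefore enough
to show that $|X|\ge1/2$ and to set $Y:=X/|X|$.

In the first layer, $1-|U^\tau(\theta,t)|$ is bounded by the mean oscillation of
$U(\cdot,t)$ on an arc $J$ of length $2\tau$. If $\tau\le h$, the trace and Poincar\'e
inequalities on an adjacent rectangle bound this by
$C\|\nabla U\|_{L^2(J\times I)}\le C(hM)^{1/2}$. If $h\le\tau\le\eps$, we compare
$U(\cdot,t)$ with its average $\bar U$ over $I$. The mean of $|U(\cdot,t)-\bar U|$ on $J$
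is at most $C(h^2M/\tau)^{1/2}$, and $\bar U$ oscillates on $J$ by at most
$C(\tau M)^{1/2}$. In both cases $1-|U^\tau|\le C(\eps M)^{1/2}$.

In the second layer, \eqref{P0} gives $|U^\eps-(v^\eps,0)|\le C(\eps M)^{1/2}$. In the
third, $\|v^\eps-H\|_\infty^2\le C\|v^\eps-H\|_{L^2}\|v^\eps-H\|_{H^1}\le CM\delta$.
\end{proof}

\subsection{Core energy}

\begin{definition}
A \emph{core} of sign $s$ and radius $R<1$ is a sequence
$Y_\eps\in H^1(B_R\times I;\S^2)$, defined along a subsequence of the parameters, with
$F^\flat_\eps(Y_\eps)=O(|\log\eps|)$ and with lateral trace $(H,0)$ for a fixed
$H\in\cH_s^0$. We set
\[
 \cC(Y_\eps):=F_\eps^\flat(Y_\eps)+\kappa_s^0|\log R| .
\]
The core is \emph{$\delta$-small} if
$R+\limsup_\eps\int_{B_R}(|x|f^\flat+(f^\flat)^{1/2})\,dx\le\delta$.
\end{definition}

The next two lemmas allow us to move cores from one surface to another.

\begin{lemma}[Extraction]\label{lem:out}
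In the situation of Theorem~\ref{th:comp}(ii), for each $\delta>0$ there are a subsequence
and $\delta$-small cores $Y_{i,\eps}$, of signs $s_i$, such that
\[
 F_\eps(U_\eps)\ge\W(u)+\sum_i\cC(Y_{i,\eps})-\delta .
\]
\end{lemma}
\begin{proof}
Fix a small $\delta_1>0$. For all small $r$, Lemma~\ref{lem:W} gives
$H_i\in\cH^0_{s_i}$ with $\int_{B_{2r}\setminus B_r}|u-H_i|^2\le\delta_1^2r^2$. Use
coordinates centered at $a_i^\eps$. By \eqref{dyadic} and Fatou's lemma, there is
$\rho_i\in(r,2r)$ such that the hypothesis of Lemma~\ref{lem:interp}, with $\delta_1$ in
place of $\delta$, holds along a subsequence. The constant $M$ does not depend on
$\delta_1$ or $r$. Let $Y_{i,\eps}$ be the component map of $U_\eps$ on
$B_{\rho_i}\times I$, extended by that lemma to the radius $(1+\delta_1)\rho_i$.

Summing \eqref{dyadic} over dyadic annuli, we see that this core is $Cr$-small. Since
$h|\log\eps|\to0$, \eqref{flat} gives
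\[
 \cC(Y_{i,\eps})\le F_\eps\big(U_\eps;B_{\rho_i}(a_i^\eps)\big)
 +\kappa^0_{s_i}|\log\rho_i|+C(\delta_1+r)+o(1).
\]
By Lemma~\ref{lem:free}(i), the energy outside these discs is at least
$\W(u)+\sum\kappa^0_{s_i}|\log\rho_i|-\delta/2-o(1)$ if $r$ is small. We choose
$\delta_1$ first, then $r$.
\end{proof}

\begin{lemma}[Insertion]\label{lem:in}
Let $u\in\cV$ with $\W(u)<\infty$, and let $\delta>0$. There is $\delta'>0$ such that,
for all $\delta'$-small cores $Y_{i,\eps}$ of signs $s_i$, defined along a common
subsequence, there are $U_\eps\in\mathcal{A}_g$ with
\[
 F_\eps(U_\eps)\le\W(u)+\sum_i\cC(Y_{i,\eps})+\delta\qquad\text{for small }\eps,
\]
and with $v_\eps\to u$ in $H^1(\Sigma\setminus\bigcup_iB_\delta(a_i))$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:turn}, with $\delta/3$, to the radii and traces of the cores. On $G$
use the maps that Lemma~\ref{lem:free}(ii) associates with $\tilde u$ and $\delta/3$. Over
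$B_{R_i}(a_i)$ use the map whose components are $Y_{i,\eps}$ or $-Y_{i,\eps}$, whichever
matches $\tilde u$. The energy is even in $U$, and \eqref{flat} bounds the error due to
curvature by $C\delta'+o(1)$.
\end{proof}

Let $M_s(\eps)$ be the minimum of $F_\eps^\flat$ over the unit disc, with
$g=e^{is\theta}$. Let $\W_s$ be the infimum of $\W$ for the same data, among fields with
one defect. We define the \emph{core energy} by
\[
 \Gamma_s:=M_s(\eps)-\W_s .
\]

\begin{lemma}\label{lem:core}
The number $\W_s$ is finite, and $\Gamma_s-\kappa_s(\beta)|\log\eps|$ is bounded.
Moreover, for each $\delta>0$:
\begin{enumerate}[label=(\alph*)]
\item there is $\delta'>0$ such that every $\delta'$-small core of sign $s$ satisfies
 $\cC(Y_\eps)\ge\Gamma_s-\delta$ for small $\eps$;
\item every subsequence has a further subsequence carrying a $\delta$-small core of sign
 $s$ with $\cC(Y_\eps)\le\Gamma_s+\delta$.
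\end{enumerate}
\end{lemma}
\begin{proof}
\Step{1}{Upper bound}
Let $H\in\cH_s(\beta)$ and $\eps\le\rho_1<\rho_2$. On $B_{\rho_2}\setminus B_{\rho_1}$,
let $b$ be the value of $A_{\nu\nu}$ in \eqref{corr} for $A_{mm}=\dv H$. Let $\zeta$ be
the minimum of $1$ and of $\eps^{-1}$ times the distance from the boundary of the annulus.
The normalization $U$ of $(H,t\zeta b)$ has lateral traces $(H,0)$. Note that
$r^2(b^2+\beta b^2)+r^2|\nabla b|\le C$. The energy density of $U$ is thus at most
$w_\beta(H)+Chr^{-3}$ where $\zeta=1$, and at most $Cr^{-2}$ elsewhere. Hence
\begin{equation}\label{ring}
 F_\eps^\flat(U)\le\kappa_s(\beta)\log(\rho_2/\rho_1)+C\eps/\rho_1 .
\end{equation}
On $B_\eps\times I$ we take the normalization of $(|x|H,\,(1-|x|/\eps)z(t))$, where
$z:=\eps$ if $\beta\le1$ and $z:=h/2-|t|$ if $\beta>1$. In the first case the anchoring
energy is at most $C\lambda\eps^2/h=C(1+\beta)$. In the second it vanishes, and
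$\eps\le\sqrt2h$. In both cases $|\nabla U|^2\le C/(|x|^2+z^2)$, so the energy is bounded.
Finally, interpolate the phases of $H$ and $e^{is\theta}$ on $B_1\setminus B_{1/2}$. We
conclude that $M_s(\eps)\le\kappa_s(\beta)|\log\eps|+C$.

\Step{2}{Comparison}
Apply Theorem~\ref{th:comp} to minimizers for $M_s$, along any subsequence. The measure
$\mu$ has mass $s$, so $\|\mu\|\ge\kappa_s(\beta)$, and Step~1 forces equality. Hence
$M_s(\eps)-\kappa_s(\beta)|\log\eps|$ is bounded, and the minimizers converge to a field
$u_s$ with one defect. Lemma~\ref{lem:out} gives, for any $\delta>0$, $\delta$-small cores
with
\[
 M_s(\eps)\ge\W(u_s)+\cC(Y_\eps)-\delta .
\]
On the other hand, let $u'$ be any competitor for $\W_s$ with $\W(u')<\infty$.
Lemma~\ref{lem:in} gives, for all sufficiently small cores,
\[
 M_s(\eps)\le\W(u')+\cC(Y_\eps)+\delta .
\]
Thus $\W(u_s)\le\W(u')$, that is, $\W_s=\W(u_s)\in\R$. The first inequality is now (b),
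and the second one, with $u'=u_s$, is (a).
\end{proof}

\subsection{$\Gamma$-convergence analysis}

\begin{theorem}\label{th:Gamma}
Assume \eqref{Ericksen} and \eqref{regime}, and let $u\in\cV$ have defects of indices
$s_1,\dots,s_N$.
\begin{enumerate}[label=(\roman*)]
\item \emph{$\Gamma$-liminf inequality.} If $U_\eps\in\mathcal{A}_g$ and $U_\eps\to u$,
 then
 \[
  \liminf_{\eps\to0}\Big(F_\eps(U_\eps)-\sum_i\Gamma_{s_i}\Big)\ge\W(u).
 \]
\item \emph{$\Gamma$-limsup inequality.} If $\W(u)<\infty$, there are
 $U_\eps\in\mathcal{A}_g$ with $U_\eps\to u$ and
 \[
  \limsup_{\eps\to0}\Big(F_\eps(U_\eps)-\sum_i\Gamma_{s_i}\Big)\le\W(u).
 \]
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We may assume that the lower limit is a limit, and that it is not $+\infty$. By
Lemma~\ref{lem:core}, the hypothesis of Theorem~\ref{th:comp}(ii) holds with
$\mu=\mu(u)$. The claim follows from Lemma~\ref{lem:out} and Lemma~\ref{lem:core}(a).

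(ii) Fix $\delta>0$ and any subsequence. Lemma~\ref{lem:core}(b) and Lemma~\ref{lem:in}
give, along a further subsequence, maps with
\[
 F_\eps(U_\eps)-\sum_i\Gamma_{s_i}\le\W(u)+C\delta,\qquad
 \|v_\eps-u\|_{L^2}\le C\delta .
\]
By Theorem~\ref{th:comp}(i), we may assume that $\omega(v_\eps)\to2\pi\mu$, where the total
variation of $\mu$ is bounded independently of $\delta$. Since $v_\eps\to u$ in $H^1$
outside the discs $B_\delta(a_i)$, the measure $\mu$ is supported in their closures and
gives mass $s_i$ to the $i$-th one. Thus $\mu$ is $C\delta$-close to $\mu(u)$ in
$W_0^{1,\infty}(\Sigma')'$.

Consider, for each $\eps$, the infimum over $U\in\mathcal{A}_g$ of
\[
 \|v-u\|_{L^2}+\|\omega(v)-2\pi\mu(u)\|_{(W_0^{1,\infty})'}
 +\Big(F_\eps(U)-\sum_i\Gamma_{s_i}-\W(u)\Big)_+ .
\]
We have shown that its lower limit is zero along every subsequence. Hence it tends to
zero, which is (ii).
\end{proof}

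\section{Minimizers}

For unequal constants, minimizers of the Oseen-Frank energy are analytic outside a closed
set of zero length \cite{HKL}, and in general it is not known whether this set is finite
\cite{Ball}. The reflection argument of \cite{CS}, which shows that it is empty in the
one-constant slab, is not available here. We use instead that, for weak anchoring, the
cores are much wider than the shell is thick.

\begin{prop}\label{prop:reg}
Suppose that $\beta_0=0$, and let $U_\eps$ be minimizers with
$\sup_pF_\eps(U_\eps;B_\eps(p))\le C$. Then Theorem~\ref{th:main}(iv) holds for $U_\eps$.
\end{prop}
\begin{proof}
Let $p_0$ lie in a fixed compact subset of $\Sigma\setminus\partial\Sigma$, let
$|t_0|\le h/2$, and set
\[
 G_r:=\{p+t\nu(p)\in\Sigma_h\colon p\in B_r(p_0),\ |t-t_0|<r\}.
\]
We use the projection argument of \cite[p.~556]{HKL}, recalled in \cite{CS}. For any $X$
in $H^1$ with $|X|\le1$, it gives a map $\Pi$ into $\S^2$, equal to the identity on $\S^2$,
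such that $\int|\nabla(\Pi\circ X)|^2\le C\int|\nabla X|^2$. Let $r<r'\le\eps$ and
$|\xi|\le1$, and let $X$ interpolate between $\xi$ on $G_r$ and $U$ outside $G_{r'}$.
Minimality gives
\begin{equation}\label{compare}
 \int_{G_r}|\nabla U|^2\le C\int_{G_{r'}\setminus G_r}
 \Big(|\nabla U|^2+\frac{|U-\xi|^2}{(r'-r)^2}\Big)+C\lambda r'^2 .
\end{equation}

\Step{1}{From scale $\eps$ to scale $h$}
Let $\Phi(r):=h^{-1}\int_{G_r}|\nabla U|^2$ and $h\le r\le\eps/2$. Take $r'=2r$ in
\eqref{compare}, use the Poincar\'e inequality and fill the hole. As
$\lambda/h=(1+\beta)\eps^{-2}$, we get
$\Phi(r)\le\vartheta_0\Phi(2r)+C(r/\eps)^2$ for some $\vartheta_0<1$. Since
$\Phi(\eps)\le C$ and $h^2/\eps^2\le\beta$, iteration gives
$\Phi(h)\le C\beta^\alpha$ for some $\alpha>0$.

\Step{2}{Decay below scale $h$}
Let $E(r):=r^{-1}\int_{G_r}|\nabla U|^2+(\lambda r)^{1/2}$, so that $E(h)\to0$ uniformly in
$(p_0,t_0)$. We claim that there are $\vartheta,\eta>0$ such that $r\le h\le\eta$ and
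$E(r)\le\eta$ imply $E(\vartheta r)\le E(r)/2$.

If not, for any given $\vartheta$ there are counterexamples with $h\to0$ and $E(r)\to0$.
Rescale $G_r$ to unit size, and let $\xi$ be the mean of $U$ on $G_r$. Along a subsequence,
$\xi\to\xi_0\in\S^2$, and the maps $(U-\xi)/E(r)^{1/2}$ converge, weakly in $H^1$ and
strongly in $L^2$, to a map $z\perp\xi_0$. It is defined on a flat cylinder
$B_1\times J$, with $1\le|J|\le2$. In the rescaled Euler-Lagrange equation, the terms
quadratic in $\nabla U$ are $O(E)$ and the anchoring term is $O(\lambda r)=O(E^2)$. Hence
\[
 \int\partial_A\sigma(\xi_0,\nabla z):\nabla\varphi=0
\]
for all $\varphi\perp\xi_0$ that vanish near the part of the boundary which does not come
from the faces. This system has constant coefficients, and is strongly elliptic by
\eqref{Ericksen}. Tangential difference quotients and the system itself show that $z$ is
Lipschitz near the origin, up to the faces, with a uniform bound.

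On the other hand, \eqref{compare} and the usual iteration lemma
\cite[Chapter~V, Lemma~3.1]{Gi} give, for $\xi'$ the mean of $U$ on $G_{2\vartheta r}$,
\[
 \int_{G_{\vartheta r}}|\nabla U|^2\le
 \frac{C}{(\vartheta r)^2}\int_{G_{2\vartheta r}}|U-\xi'|^2+C\lambda(\vartheta r)^2 .
\]
Therefore $\limsup E(\vartheta r)/E(r)\le C\vartheta^2+\vartheta^{1/2}$, a contradiction
for small $\vartheta$.

By the claim, $E(r)$ decays like a positive power of $r$ around every point. Morrey's
lemma gives H\"older continuity up to the faces. Minimizers are analytic near every
interior point where $r^{-1}\int_{G_r}|\nabla U|^2\to0$ \cite{HKL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $u\in\cV$ with $|d|$ defects and $\W(u)<\infty$. By Theorem~\ref{th:Gamma}(ii) and
Lemma~\ref{lem:core},
\[
 F_\eps(U_\eps^*)\le|d|\,\kappa_s(\beta)|\log\eps|+C .
\]
The measure given by Theorem~\ref{th:comp} has mass $d$, so $\|\mu\|\ge|d|\kappa_s(\beta)$,
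with equality only if all its charges have sign $s$. The lower bound in that theorem forces
equality. So its part (ii) applies, and together with \eqref{P0} it proves (i).
Statement (ii) follows from the two inequalities of Theorem~\ref{th:Gamma}. The expansion
holds along the whole sequence, because the minimum of $\W$ does not depend on the
subsequence.

The boundedness in (iii) is in Lemma~\ref{lem:core}. Suppose that $\beta$ is constant and fix
$H\in\cH_s(\beta)$. By scaling, the minimum of $F^\flat_\eps$ over $B_{R\eps}$ with datum $H$
is a function $m(R)$ of $R$ alone. By \eqref{ring}, the function
$\gamma(R):=m(R)-\kappa_s\log R$ satisfies
\[
 \gamma(R_2)\le\gamma(R_1)+C/R_1\qquad\text{for }1\le R_1<R_2 ,
\]
so it has a limit in $[-\infty,\infty)$ as $R\to\infty$. By (ii), applied to the unit disc
with $g=H$, the difference $m(1/\eps)-\Gamma_s$ has a finite limit. Hence the bounded sequence
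$\Gamma_s-\kappa_s|\log\eps|$ converges.

Finally, \eqref{dyadic} and \eqref{far} show that every subsequence has a further one along
which $\sup_pF_\eps(U_\eps^*;B_\eps(p))$ is bounded. So this quantity is bounded, and
Proposition~\ref{prop:reg} gives (iv).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} R.~Alicandro and M.~Ponsiglione. Ginzburg-Landau functionals and renormalized
energy: a revised $\Gamma$-convergence approach. \emph{J. Funct. Anal.} 266:4890--4907, 2014.
\bibitem{Ball} J.~M. Ball. Mathematics and liquid crystals. arXiv:1612.03792, 2016.
\bibitem{BBH} F.~Bethuel, H.~Brezis and F.~H\'elein. \emph{Ginzburg-Landau vortices}.
Birkh\"auser, 1994.
\bibitem{BGP} A.~Boutet de Monvel-Berthier, V.~Georgescu and R.~Purice. A boundary value
problem related to the Ginzburg-Landau model. \emph{Comm. Math. Phys.} 142:1--23, 1991.
\bibitem{CS} G.~Canevari and A.~Segatti. Dimensional reduction and emergence of defects in the
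Oseen-Frank model for nematic liquid crystals. arXiv preprint, July 2023.
\bibitem{CKP} S.~Colbert-Kelly and D.~Phillips. Analysis of a Ginzburg-Landau type energy model
for smectic $C^*$ liquid crystals with defects. \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 30:1009--1026, 2013.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure theory and fine properties of
functions}. CRC Press, 1992.
\bibitem{Gi} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear
elliptic systems}. Princeton University Press, 1983.
\bibitem{GMiS} D.~Golovaty, P.~Mironescu and P.~Sternberg. Towards an asymptotic analysis of
the anisotropic Ginzburg-Landau model. arXiv:2407.00512, 2024.
\bibitem{GMoS} D.~Golovaty, J.~A. Montero and P.~Sternberg. Dimension reduction for the
Landau-de Gennes model on curved nematic thin films. \emph{J. Nonlinear Sci.} 27:1905--1932, 2017.
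\bibitem{HKL} R.~Hardt, D.~Kinderlehrer and F.-H. Lin. Existence and partial regularity of
static liquid crystal configurations. \emph{Comm. Math. Phys.} 105:547--570, 1986.
\bibitem{IJ} R.~Ignat and R.~L. Jerrard. Renormalized energy between vortices in some
Ginzburg-Landau models on 2-dimensional Riemannian manifolds. \emph{Arch. Ration. Mech. Anal.}
239:1577--1666, 2021.
\bibitem{J} R.~L. Jerrard. Lower bounds for generalized Ginzburg-Landau functionals.
\emph{SIAM J. Math. Anal.} 30:721--746, 1999.
\bibitem{NV} G.~Napoli and L.~Vergori. Surface free energies for nematic shells.
\emph{Phys. Rev. E} 85:061701, 2012.
\bibitem{PA} M.~J. Press and A.~S. Arrott. Theory and experiments on configurations with
cylindrical symmetry in liquid-crystal droplets. \emph{Phys. Rev. Lett.} 33:403--406, 1974.
\bibitem{S} \'E.~Sandier. Lower bounds for the energy of unit vector fields and applications.
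\emph{J. Funct. Anal.} 152:379--403, 1998.
\bibitem{SS} \'E.~Sandier and S.~Serfaty. \emph{Vortices in the magnetic Ginzburg-Landau
model}. Birkh\"auser, 2007.
\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for
harmonic maps. \emph{J. Differential Geom.} 18:253--268, 1983.
\bibitem{V} R.~Venkatraman. Optimal anisotropic vortex energies for planar circle-valued maps
and degenerate limits. arXiv:2612.33659, 2026.
\end{thebibliography}
\end{document}
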